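\documentclass[10pt, oneside, reqno]{article}

\usepackage{mathrsfs}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ind}[1]{\mathbf 1_{#1}}
\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the adaptive upper bound for regression with
  martingale increment errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Delattre and Ga\"iffas proved that, when the noise of a regression
  model is a subgaussian martingale increment, Lepski's estimator
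  attains a random oracle rate, whatever the dependence between the
  covariates. We give a short and self-contained proof of their
  theorem. A deterministic inequality bounds the error by the oracle
  rate plus a single noise term. The moments of this term are
  controlled by integrating the usual exponential supermartingale
  against a power weight. The hypotheses are unchanged, and the range
  of admissible exponents is more than eight times larger. The
  stability inequalities on which the original proof rests are no
  longer needed; we recover them separately, with smaller constants.
\end{abstract}

\section{Introduction}

\subsection{Motivations}

Lepski's method \cite{Lep,LMS} chooses the bandwidth of a kernel
estimator by comparing estimators with one another, using thresholds
proportional to their standard deviations. If the covariates depend on
the past noise, as in auto-regression or sequential design, these
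thresholds are random and correlated with the errors they should
control. One cannot condition on the design, and without an ergodicity
assumption one cannot replace the local sample size by its mean.

Delattre and Ga\"iffas \cite[Theorem~1]{DG} showed that the method
adapts nevertheless, provided that its error is compared with a random
rate. Their proof begins with a ``stability'' theorem for
$\sqrt a\,M/(a+V)$, where $M$ is a stopped martingale and $V$ its
variance process, obtained by estimating a compensator. This theorem
is then made uniform in $a$ over an interval that depends on the
bandwidth. Next, three lemmas reduce the deviation of the estimator to
four probabilities, which involve an auxiliary threshold and a cut-off
bandwidth. Finally, the threshold is tuned as a function of the
deviation level. We know of no other proof in the literature.

The proof given here removes these steps. It rests on one observation.
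The variable $\exp(cM^2/V)$ has no expectation bound valid for all
stopping times, because of the law of the iterated logarithm. For
small $c$, it does have one on $\{V\ge\ell\}$ once it is multiplied by
$|M/V|^\rho$, however small $\rho>0$ is (Theorem~\ref{thm:key}). Since
$M/V$ is the stochastic error of a kernel estimator, this factor is
already present in the $\rho$-th moment of the risk. So we bound that
moment directly, and all that remains is to sum a geometric series
over the bandwidths.

The techniques are classical. Integrating exponential supermartingales
over their parameter is the method of mixtures of Robbins and Siegmund
\cite{RS}. The closest precedent for Theorem~\ref{thm:key} is
Lemma~3.2 of de la Pe\~na, Klass and Lai \cite{PKL}, who also bound a
mixture from below by its part near the maximizer; our variation is to
match the mixing weight to the loss. Moment bounds for $M/V$ without
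the exponential factor, for continuous martingales, are in \cite{CFN}.
Lemma~\ref{lem:lepski} is a form of the usual deterministic argument
for Lepski's rule, see \cite{LMS,Mat}, and gathering the excesses over
the thresholds in one remainder is familiar from \cite{GL}. The model,
the estimator and the random rate are those of \cite{DG}. We use no
result from these papers in the proofs.

\subsection{The model}

Let $(\F_k)_{k\ge0}$ be a filtration, and let $(X_k)_{k\ge0}$ and
$(Y_k)_{k\ge1}$ be adapted sequences with values in $\R^d$ and $\R$.
Suppose that
\begin{equation*}
  Y_k=f(X_{k-1})+\ep_k,\qquad \E(|\ep_k|\mid\F_{k-1})<\infty,\qquad
  \E(\ep_k\mid\F_{k-1})=0 .
\end{equation*}
The data are $(X_{k-1},Y_k)_{1\le k\le N}$, for a finite stopping time
$N\ge1$, and the target is the value $f(x)$ at a fixed point $x$.

\begin{assumption}
  \label{ass:noise}
  For some constants $\mu,\gamma>0$ and some observed, positive and
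  adapted sequence $(\sigma_k)_{k\ge0}$,
  \begin{equation*}
    \E\big[\exp(\mu\ep_k^2/\sigma_{k-1}^2)\mid\F_{k-1}\big]\le\gamma
    \qquad\text{for all }k\ge1 .
  \end{equation*}
\end{assumption}

Necessarily $\gamma\ge1$. Throughout the paper we write
$v:=\gamma/\mu$.

\subsection{Lepski's method}

For $h>0$, the weighted occupation time and, when it is positive, the
kernel estimator are
\begin{equation*}
  L(h):=\sum_{k=1}^N\frac{\ind{|X_{k-1}-x|\le h}}{\sigma_{k-1}^2},
  \qquad
  \hat f(h):=\frac1{L(h)}\sum_{k=1}^N
  \frac{\ind{|X_{k-1}-x|\le h}}{\sigma_{k-1}^2}\,Y_k .
\end{equation*}
Fix $h_0,b,u_0,\nu>0$ and $q\in(0,1)$. Put $h_j:=h_0q^j$ for $j\ge0$,
let $\HH:=\{h_j:L(h_j)>0\}$, and for $h\in\HH$ set
\begin{equation*}
  \psi(h):=1+b\log(h_0/h),\qquad
  r(h):=\big(\psi(h)/L(h)\big)^{1/2}.
\end{equation*}
The function $r$ is decreasing in $h$. Since
$r(h)^2\ge\psi(h)/L(h_0)$, only finitely many $h\in\HH$ satisfy
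$r(h)\le u_0$. On $\{L(h_0)^{-1/2}\le u_0\}$ there is at least one,
namely $h_0$, and we call $H_{u_0}$ the smallest. On this event, the
selected bandwidth $\hat H$ is the largest $h\in\HH$ with
$h\ge H_{u_0}$ such that
\begin{equation}
  \label{eq:rule}
  |\hat f(h)-\hat f(h')|\le\nu\,r(h')
  \qquad\text{for all }h'\in[H_{u_0},h]\cap\HH .
\end{equation}

\section{Adaptive upper bound}

Let $\tilde f(h)$ be defined as $\hat f(h)$, with $f(X_{k-1})$ in
place of $Y_k$. Let $(W(h):h\in\HH)$ be any non-negative random
variables such that
\begin{equation}
  \label{eq:bias}
  |\tilde f(h')-f(x)|\le W(h)
  \qquad\text{for all }h\in\HH\text{ and }h'\in[H_{u_0},h]\cap\HH .
\end{equation}
Given $\delta_0,\alpha_0>0$, define
\begin{equation*}
  \bar W(h):=\big[W(h)\vee\delta_0(h/h_0)^{\alpha_0}\big]\wedge u_0 .
\end{equation*}
On $\{L(h_0)^{-1/2}\le\bar W(h_0)\}$, the oracle bandwidth is
\begin{equation*}
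  H^*:=\min\{h\in\HH:r(h)\le\bar W(h)\}.
\end{equation*}
As in \cite{DG}, the result concerns the event
\begin{equation*}
  \Omega':=\big\{L(h_0)^{-1/2}\le\bar W(h_0),\ W(H^*)\le u_0\big\}.
\end{equation*}

\begin{theorem}
  \label{thm:main}
  Grant Assumption~\ref{ass:noise}, and let
  $0<\rho<b\mu\nu^2/(8\alpha_0\gamma)$. There is a finite constant
  $C_0$, depending only on
  $\rho,\mu,\gamma,q,b,u_0,\delta_0,\alpha_0,\nu$, such that
  \begin{equation}
    \label{eq:moment}
    \E\bigg[\Big(\frac{|\hat f(\hat H)-f(x)|}{\bar W(H^*)}\Big)^\rho
    \ind{\Omega'}\bigg]\le C_0 .
  \end{equation}
  Hence, by Markov's inequality, for every $t>0$,
  \begin{equation}
    \label{eq:tail}
    \P\Big[\big\{|\hat f(\hat H)-f(x)|\ge t\,\bar W(H^*)\big\}
    \cap\Omega'\Big]\le C_0\,t^{-\rho}.
  \end{equation}
\end{theorem}

\begin{remark}
  Theorem~1 of \cite{DG} states, under the same hypotheses, that the
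  probability in \eqref{eq:tail} is at most
  $C_0(\log(t+1))^{1+\rho/2}t^{-\rho}$ for $t\ge t_0$, whenever
  $0<\rho<b\mu\nu^2/(64\alpha_0(1+\gamma))$. It follows from
  \eqref{eq:tail} with $t_0=e-1$. The range of $\rho$ is larger here by
  the factor $8(1+\gamma)/\gamma$; we do not claim that it is optimal.
  The passage to deterministic rates under $\beta$-mixing in
  \cite[Section~4]{DG} uses only the statement of the upper bound, and
  we do not revisit it.
\end{remark}

\section{Inequalities for self-normalized martingales}

Let $(\G_n)_{n\ge0}$ be a filtration, $(s_n)_{n\ge0}$ an adapted
sequence and $(\zeta_n)_{n\ge1}$ a sequence of martingale increments.
Put $M_0=V_0=0$ and
\begin{equation*}
  M_n:=\sum_{k=1}^n s_{k-1}\zeta_k,\qquad V_n:=\sum_{k=1}^n s_{k-1}^2 .
\end{equation*}

\begin{assumption}
  \label{ass:mart}
  For $\alpha=1$ or $\alpha=2$, and constants $\mu>0$, $\gamma\ge1$,
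  one has $\E[\exp(\mu|\zeta_k|^\alpha)\mid\G_{k-1}]\le\gamma$ for all
  $k\ge1$.
\end{assumption}

The following inequality is the only probabilistic input of
Theorem~\ref{thm:main}.

\begin{theorem}
  \label{thm:key}
  Grant Assumption~\ref{ass:mart} with $\alpha=2$. For all
  $\rho,\ell>0$, all $\theta\in(0,1)$ and every finite stopping time
  $T$,
  \begin{equation*}
    \E\bigg[\Big|\frac{M_T}{V_T}\Big|^\rho
    \exp\Big(\frac{\theta M_T^2}{2vV_T}\Big)\ind{V_T\ge\ell}\bigg]
    \le K(\rho,\theta,\ell):=
    \frac{\rho\,\Gamma(\rho/2)}{1-\theta^\rho}
    \Big(\frac{2v}{(1-\theta)\ell}\Big)^{\rho/2}.
  \end{equation*}
\end{theorem}

The stability theorem \cite[Theorem~2]{DG} plays no role in our proof
of Theorem~\ref{thm:main}. Since it has its own interest, we record
that it also has a short proof.

\begin{prop}
  \label{prop:stab}
  Grant Assumption~\ref{ass:mart}. Let $a>0$, let $T$ be a finite
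  stopping time, and put $Z_n:=\sqrt a\,M_n/(a+V_n)$.

  \noindent$\bullet$ If $\alpha=2$ and $0\le\lambda<2/v$, then
  $\E\exp(\lambda Z_T^2)\le1+\lambda v/(1-\lambda v/2)$.

  \noindent$\bullet$ If $\alpha=1$ and $|\lambda|\le\mu$, then
  $\E\cosh(\lambda Z_T)\le e^A$, where $A:=(\gamma-1)\lambda^2/\mu^2$.
\end{prop}

\begin{remark}
  These bounds imply those of \cite{DG}. For $\alpha=1$, the bound
  there is $1+Ae^A\cosh(2\log2+2A)$, which is at least $e^A$. For
  $\alpha=2$, it is $1+c_\lambda$ for $0\le\lambda<\mu/(2+2\gamma)$,
  where
  \begin{equation*}
    c_\lambda=\exp\Big(\frac{g}{2(1-2g)}\Big)(e^g-1),\qquad
    g=\frac{\lambda(1+2\gamma)}{2(\mu-\lambda)} .
  \end{equation*}
  In this range $\lambda v\le g<1/2$, so that
  $c_\lambda\ge(1+g/2)^2g\ge g(1+g)\ge g/(1-g/2)
  \ge\lambda v/(1-\lambda v/2)$.
\end{remark}

\section{Proof of the main results}

We use two elementary lemmas, proved in Section~\ref{sec:lemmas}.

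\subsection{Proof of Theorem~\ref{thm:key}}

\begin{lemma}
  \label{lem:exp}
  Under Assumption~\ref{ass:mart} with $\alpha=2$, every $y\in\R$ and
  every finite stopping time $T$ satisfy
  \begin{equation*}
    \E\exp\Big(\frac{yM_T-y^2V_T/2}{v}\Big)\le1 .
  \end{equation*}
\end{lemma}

Write $M=M_T$ and $V=V_T$, and consider
\begin{equation*}
  I:=\int_\R|y|^{\rho-1}
  \exp\Big(\frac{yM-y^2(V+(1-\theta)\ell)/2}{v}\Big)\,dy .
\end{equation*}
By Tonelli's theorem and Lemma~\ref{lem:exp},
\begin{equation*}
  \E I\le\int_\R|y|^{\rho-1}e^{-(1-\theta)\ell y^2/(2v)}\,dy
  =\Gamma(\rho/2)\Big(\frac{2v}{(1-\theta)\ell}\Big)^{\rho/2}.
\end{equation*}
On $\{V\ge\ell,\ M\ne0\}$, bound $\ell$ by $V$ in the integrand, and
keep only the values $y=zM/V$ with $z\in[\theta,1]$. For such $z$,
\begin{equation*}
  z-\frac{(2-\theta)z^2}2
  =\frac\theta2+\frac{(1-z)\big((2-\theta)z-\theta\big)}2\ge\frac\theta2 .
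\end{equation*}
Therefore, on this event,
\begin{align*}
  I&\ge\Big|\frac MV\Big|^\rho\int_\theta^1z^{\rho-1}
  \exp\Big(\frac{M^2}{vV}\Big(z-\frac{(2-\theta)z^2}2\Big)\Big)\,dz\\
  &\ge\frac{1-\theta^\rho}\rho\,\Big|\frac MV\Big|^\rho
  \exp\Big(\frac{\theta M^2}{2vV}\Big).
\end{align*}
The last bound is trivial if $M=0$. Taking expectations gives the
theorem. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}}

The hypothesis on $\rho$ allows us to fix $\theta\in(0,1)$ such that
\begin{equation*}
  \kappa:=\frac{\theta^3b\nu^2}{8v}>\alpha_0\rho .
\end{equation*}
On $\Omega'$, put $w:=\bar W(H^*)$ and $\HH^*:=[H_{u_0},H^*]\cap\HH$.
Since $r(H^*)\le w\le u_0$, the finite set $\HH^*$ contains $H^*$.

\begin{lemma}
  \label{lem:lepski}
  Fix an outcome in $\Omega'$. If $B\ge0$ is such that
  $|\hat f(h)-f(x)|\le B+\theta\nu r(h)/2$ for all $h\in\HH^*$, then
  \begin{equation*}
    |\hat f(\hat H)-f(x)|\le\frac{3\nu}2\,r(H^*)+\frac B{1-\theta}.
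  \end{equation*}
\end{lemma}

Write $\delta:=\delta_0\wedge u_0$. On $\Omega'$, every $h_j\in\HH^*$
satisfies
\begin{equation}
  \label{eq:three}
  |\tilde f(h_j)-f(x)|\le w,\qquad w\ge\delta q^{\alpha_0j},\qquad
  L(h_j)\ge u_0^{-2}.
\end{equation}
The first inequality comes from \eqref{eq:bias} and $W(H^*)\le u_0$.
The second comes from the definition of $\bar W$ and $H^*\ge h_j$. The
third comes from $r(h_j)\le r(H_{u_0})\le u_0$ and $\psi(h_j)\ge1$.

Let $\xi(h):=\hat f(h)-\tilde f(h)$, and let $D$ be the largest
stochastic error that exceeds its threshold:
\begin{equation*}
  D:=\max\big\{|\xi(h)|:h\in\HH^*,\ |\xi(h)|>\theta\nu r(h)/2\big\},
  \qquad\max\emptyset:=0 .
\end{equation*}
By \eqref{eq:three}, Lemma~\ref{lem:lepski} applies with $B=w+D$.
Hence, on $\Omega'$,
\begin{equation}
  \label{eq:path}
  \frac{|\hat f(\hat H)-f(x)|}w
  \le\frac{3\nu}2+\frac1{1-\theta}\Big(1+\frac Dw\Big).
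\end{equation}

It remains to bound the $\rho$-th moment of $D/w$. For a fixed
$j\ge0$, take $\G_k=\F_k$, $T=N$, $\zeta_k=\ep_k/\sigma_{k-1}$ and
$s_k=\sigma_k^{-1}\ind{|X_k-x|\le h_j}$. Then $V_T=L(h_j)$, and
$M_T/V_T=\xi(h_j)$ when $L(h_j)>0$. So Theorem~\ref{thm:key} shows
that
\begin{equation*}
  U_j:=|\xi(h_j)|^\rho
  \exp\Big(\frac{\theta L(h_j)\xi(h_j)^2}{2v}\Big)
  \ind{L(h_j)\ge u_0^{-2}}
\end{equation*}
has expectation at most $K:=K(\rho,\theta,u_0^{-2})$.

On $\Omega'\cap\{D>0\}$, let $h_j\in\HH^*$ attain the maximum that
defines $D$. Then
\begin{equation*}
  \frac{\theta L(h_j)\xi(h_j)^2}{2v}
  >\frac{\theta^3\nu^2\psi(h_j)}{8v}\ge\kappa j\log(1/q).
\end{equation*}
With \eqref{eq:three}, this gives $D^\rho\le q^{\kappa j}U_j$ and
$w^{-\rho}\le\delta^{-\rho}q^{-\alpha_0\rho j}$. Bounding this one
term by the sum over all $j$, we get
\begin{equation*}
  \E\big[(D/w)^\rho\ind{\Omega'}\big]
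  \le\delta^{-\rho}\sum_{j\ge0}q^{(\kappa-\alpha_0\rho)j}\,\E U_j
  \le\frac{K\delta^{-\rho}}{1-q^{\kappa-\alpha_0\rho}} .
\end{equation*}
Together with \eqref{eq:path}, this proves \eqref{eq:moment}.
\hfill$\square$

\subsection{Proof of Proposition~\ref{prop:stab}}

Let $\alpha=2$. Here the argument is the classical one for crossing a
straight line, see \cite{Pen,HRMS}. For $t>0$ and $y=2t/\sqrt a$, the
inequality $Z_T\ge t$ implies $yM_T-y^2V_T/2\ge2t^2$.
Lemma~\ref{lem:exp}, applied with $\pm y$, thus gives
$\P[|Z_T|\ge t]\le2e^{-2t^2/v}$, and
\begin{equation*}
  \E e^{\lambda Z_T^2}
  \le1+\int_0^\infty2\lambda e^{(\lambda-2/v)u}\,du
  =1+\frac{\lambda v}{1-\lambda v/2}.
\end{equation*}

Let $\alpha=1$. We start from the same one-step bound as \cite{DG},
but compensate it multiplicatively. Expanding the exponential gives
$\E[e^{y\zeta_n}\mid\G_{n-1}]\le1+(\gamma-1)y^2/\mu^2$ for
$|y|\le\mu$. We have $Z_n=\beta_nZ_{n-1}+c_n\zeta_n$, with the
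predictable coefficients
\begin{equation*}
  \beta_n:=\frac{a+V_{n-1}}{a+V_n}\in(0,1],\qquad
  c_n:=\frac{\sqrt a\,s_{n-1}}{a+V_n}.
\end{equation*}
Since $c_n^2\le a/(a+V_{n-1})-a/(a+V_n)$, we have $\sum_nc_n^2\le1$.
In particular $|\lambda c_n|\le\mu$, so
\begin{equation*}
  \E[\cosh(\lambda Z_n)\mid\G_{n-1}]
  \le e^{Ac_n^2}\cosh(\lambda\beta_nZ_{n-1})
  \le e^{Ac_n^2}\cosh(\lambda Z_{n-1}).
\end{equation*}
Thus $\cosh(\lambda Z_n)\exp(-A\sum_{k\le n}c_k^2)$ is a non-negative
supermartingale starting from $1$, and optional stopping gives
$\E\cosh(\lambda Z_T)\le e^A$. \hfill$\square$

\section{Proof of the Lemmas}
\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:exp}}

The lemma is standard up to the value of $v$, see for instance
\cite[Section~2.5]{Ver}. Let $\E\zeta=0$ and
$\E e^{\mu\zeta^2}\le\gamma$, and let $\lambda\in\R$. Put
$m:=\lambda^2/(2\mu)$. Taylor's formula, the bound
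$|\lambda\zeta|\le m+\mu\zeta^2/2$, and the inequality
$ue^{u/2}\le e^u-1$ for $u\ge0$ give
\begin{equation*}
  e^{\lambda\zeta}-1-\lambda\zeta
  \le\frac{\lambda^2\zeta^2}2e^{|\lambda\zeta|}
  \le me^m\,\mu\zeta^2e^{\mu\zeta^2/2}
  \le me^m\big(e^{\mu\zeta^2}-1\big).
\end{equation*}
Hence
$\E e^{\lambda\zeta}\le1+(\gamma-1)me^m\le e^{\gamma m}
=e^{v\lambda^2/2}$.
Apply this to the conditional law of $\zeta_n$ given $\G_{n-1}$, with
$\lambda=ys_{n-1}/v$. It shows that $\exp((yM_n-y^2V_n/2)/v)$ is a
non-negative supermartingale starting from $1$. Stop it at $T\wedge n$
and use Fatou's lemma. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:lepski}}

If $\hat H\ge H^*$, then \eqref{eq:rule} with $h=\hat H$ and $h'=H^*$
gives
\begin{equation*}
  |\hat f(\hat H)-f(x)|\le\nu r(H^*)+|\hat f(H^*)-f(x)|
  \le\frac{3\nu}2\,r(H^*)+B .
\end{equation*}
If $\hat H<H^*$, then both $\hat H$ and $h:=\hat H/q$ belong to
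$\HH^*$, and $h$ violates \eqref{eq:rule}. So there is
$h'\in\HH^*$, necessarily with $h'\le\hat H$, such that
\begin{equation*}
  \nu r(h')<|\hat f(h)-\hat f(h')|\le2B+\theta\nu r(h'),
\end{equation*}
where we used $r(h)\le r(h')$. It follows that
$\nu r(\hat H)\le\nu r(h')\le2B/(1-\theta)$, and then
\begin{equation*}
  |\hat f(\hat H)-f(x)|\le B+\frac{\theta\nu}2\,r(\hat H)
  \le\frac B{1-\theta}. \tag*{$\square$}
\end{equation*}

\end{document}
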